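\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\reals}{\mathbb{R}}

\title{Short Proofs for the Minimum Tollbooth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Tolls can turn the social optimum of a nonatomic routing game into an equilibrium, and the minimum tollbooth problem (MINTB) asks to achieve this with as few tolled edges as possible. The main theorem of Basu, Lianeas and Nikolova (2015) states that MINTB can be solved in time $\mathcal{O}(m^3)$ on series-parallel graphs with $m$ edges. We give a short proof, with running time $\mathcal{O}(m^2)$. It rests on one recurrence and on the fact that closed intervals with a common left end are nested. We also replace the two hardness reductions of that paper by a single, simpler one. It shows that MINTB is NP-hard to approximate within a factor of $1.36$ in single commodity networks with linear latencies, even when the optimum uses every edge.
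\end{abstract}

\section{Introduction}

Drivers who choose their own routes ignore the delay they cause to others. The resulting equilibrium, described by Wardrop~\cite{wardrop}, can therefore have a larger total travel time than the social optimum. Tolls remove this loss~\cite{beckmann}, and in general many different toll vectors do so~\cite{bergendorff,hearn}. Since each tolled road needs its own equipment, one would like a vector with few nonzero entries.

\paragraph{Related Work}
Hearn and Ramana~\cite{hearn} posed this question as the minimum tollbooth problem (MINTB). Bai et al.~\cite{bai} proved it NP-hard for multi commodity networks. Harks et al.~\cite{harks} proved APX-hardness when the flow to be induced is prescribed and need not be optimal.

Basu, Lianeas and Nikolova~\cite{bln} obtained three results for a single commodity. The one they call their main theorem (Theorem~4 there) is an exact $\mathcal{O}(m^3)$ algorithm for series-parallel graphs. The other two concern general networks with linear latencies. A reduction from Vertex Cover gives hardness of approximation within $1.1377$. A reduction from Partition gives NP-hardness when the optimum uses all edges, a case for which they leave hardness of approximation open. Nickerl~\cite{nickerl} adapted their algorithm to atomic games, and Bazgan et al.~\cite{bazgan} use a related dynamic program for the most vital edges problem. The recent account of Klimm and Matuschke~\cite{klimm} reports no later progress on the nonatomic problem, and we know of no other proofs of the three results.

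\paragraph{Our contribution}
We reprove all three results in stronger form.

Theorem~\ref{thm:sp} solves MINTB on series-parallel graphs in time $\mathcal{O}(m^2)$. The plan of filling tables along the parse tree, indexed by the number of tolls, is that of~\cite{bln}. The analysis there needs a separate algorithm for parallel links, a monotonicity lemma proved by an exchange argument, a three-part invariant for the tables, and a lemma on placing tolls. We tabulate instead the \emph{set} of all potential differences that can be reached with $k$ tolls. These sets add in series and intersect in parallel, so optimality follows from their definition. What remains is to store them, and for this we observe that they are intervals with a common left end. This observation takes the place of the monotonicity lemma, and the right ends correspond to the table entries of~\cite{bln}. The description of tolls by node potentials is classical~\cite{bergendorff,hearn}, and the count behind the running time is folklore for knapsack problems on trees.

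Theorem~\ref{thm:hard} gives both hardness results at once. It raises the factor to $1.36$ and settles the open case in which all edges are used. As in~\cite{bln}, we start from Vertex Cover and represent each edge by two crossing links. We then use the standard device of parallel copies as weights. This makes it unnecessary to count tolls exactly, and the case analysis reduces to comparing two pairs of paths.

\section{Preliminaries and Problem Definition}

An instance consists of a directed multigraph $G=(V,E)$ with $m$ edges, a source $s$, a sink $t$, a demand $r>0$, and non-decreasing latency functions $\ell_e:\reals_{\geq0}\to\reals_{\geq0}$. A latency is \emph{linear} if it has the form $ax+b$ with $a,b\geq 0$.

\smallskip\noindent{\bf Flows.}
A flow $f$ gives each simple $s$--$t$ path $p$ an amount $f_p\geq0$, with total $r$. We put $f_e=\sum_{p\ni e}f_p$. A flow is \emph{optimal} if it minimizes the social cost $\sum_e f_e\ell_e(f_e)$. For a given optimal flow $o$, the \emph{length} of $e$ is $c_e=\ell_e(o_e)$, and $e$ is \emph{used} if $o_e>0$.

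\smallskip\noindent{\bf Tolls.}
A toll vector $\Theta=(\theta_e)_{e\in E}$ has nonnegative entries. An edge is \emph{tolled} if $\theta_e>0$, and the \emph{size} of $\Theta$ is the number of tolled edges. The \emph{cost} of an edge is $c_e+\theta_e$, and costs add along paths. We call $\Theta$ \emph{opt-inducing} if $o$ is a Nash flow under $\Theta$, that is, if every path with $o_p>0$ is a cheapest $s$--$t$ path. This is the condition that the algorithm of~\cite{bln} enforces.

\begin{definition}[MINTB]
Given an instance and an optimal flow $o$, compute an opt-inducing toll vector of least size.
\end{definition}

\noindent{\bf Series-Parallel Graphs.}
A series-parallel graph $H$ has terminals $s_H$ and $t_H$. Either it is the single edge $(s_H,t_H)$, or it arises from disjoint series-parallel graphs $H_1,H_2$ by one of two identifications:
\[
\begin{array}{ll}
\text{series:}\quad & s_H=s_{H_1},\quad t_{H_1}=s_{H_2},\quad t_{H_2}=t_H;\\
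\text{parallel:}\quad & s_H=s_{H_1}=s_{H_2},\quad t_H=t_{H_1}=t_{H_2}.
\end{array}
\]
Every node of $H$ is reachable from $s_H$. We write $m_H$ for the number of edges of $H$. A \emph{parse tree} is a binary tree that records the compositions and has the edges as its leaves. It can be found in linear time~\cite{valdes}. Running times count arithmetic operations and comparisons, with the lengths and the used edges as input.

\section{Hardness Results for MINTB}

We rely on the following theorem of Dinur and Safra~\cite{dinur}, whose work also underlies the bound in~\cite{bln}: \emph{for every constant $\gamma$ with $1\leq\gamma<10\sqrt5-21=1.3606\ldots$, it is NP-hard to approximate minimum Vertex Cover within a factor of $\gamma$.}

\begin{theorem}\label{thm:hard}
Let $1\leq\beta<10\sqrt5-21$. It is NP-hard to approximate MINTB within a factor of $\beta$ in single commodity networks with linear latencies, even if all edges are used.
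\end{theorem}

\begin{proof}
Fix a positive integer $K$ with $\beta(1+1/K)<10\sqrt5-21$. Let $Q$ be an undirected graph with $n$ vertices and $q\geq1$ edges, and put $M=K(2n+2q)$. The network has nodes $s$, $t$, and two nodes $a_v,b_v$ for each vertex $v$ of $Q$. Its edges are the following.
\begin{enumerate}
\item For each vertex $v$, two \emph{outer} edges $(s,a_v)$ and $(b_v,t)$ with latency $0$.
\item For each vertex $v$, a \emph{bundle} of $M$ parallel edges $(a_v,b_v)$ with latency $2x$.
\item For each edge $\{u,v\}$, two \emph{cross} edges $(a_u,b_v)$ and $(a_v,b_u)$ with latency $x+2$.
\end{enumerate}
Every $s$--$t$ path has three edges and is determined by its middle one. Let $r$ be the number of these paths, and let $o$ send one unit along each, so that all edges are used. A middle edge with flow $x$ contributes
\[
2x^2=4x-2+2(x-1)^2\qquad\text{or}\qquad x(x+2)=4x-1+(x-1)^2
\]
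to the social cost. The terms $4x$ sum to $4r$ for every flow, so $o$ is the unique optimum. Bundle edges have length $2$, cross edges have length $3$, and tolls are opt-inducing exactly when all $s$--$t$ paths have the same cost.

\begin{lemma}\label{lem:cover}
(I) If $X$ is a vertex cover of $Q$, there are opt-inducing tolls of size at most $M|X|+2n+2q$.\\
(II) Under any opt-inducing tolls, the vertices whose entire bundle is tolled form a vertex cover of $Q$.
\end{lemma}

\begin{proof}
(I) Put toll $1$ on both outer edges of each $v\notin X$, toll $2$ on the bundle edges of each $v\in X$, and toll $1$ on each cross edge $(a_u,b_v)$ with $u,v\in X$. A path through a bundle pays a total toll of $2$. Since $X$ is a cover, a path through a cross edge pays a total toll of $1$. Thus every path costs $4$.

(II) Suppose that adjacent vertices $u$ and $v$ each have an untolled bundle edge. Let $T$ be the total toll on the four outer edges of $u$ and $v$. The two paths through the untolled bundle edges cost $T+4$ together. The two paths through $(a_u,b_v)$ and $(a_v,b_u)$ cost at least $T+6$ together. So the paths do not all have the same cost. \qed
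\end{proof}

Let $\tau\geq1$ be the least size of a vertex cover. By (I), a $\beta$-approximation for MINTB returns tolls of size at most $\beta M(\tau+1/K)$. By (II), these yield a vertex cover of size at most $\beta(\tau+1/K)\leq\beta(1+1/K)\tau$. The network has polynomial size, so the theorem of Dinur and Safra completes the proof. \qed
\end{proof}

\begin{remark}
In this network the cost of a path is a strictly increasing function of its own flow alone. The Nash flow is therefore unique under any tolls, and the theorem also holds if $o$ is required to be the only Nash flow. It holds for simple graphs as well: replace each bundle edge by a path of two edges with latency $x$ each, and read the toll of the bundle edge as the sum of their tolls.
\end{remark}

\section{Algorithm for MINTB on Series-Parallel Graphs}

Let $G$ be series-parallel with terminals $s$ and $t$, and fix a parse tree. We first restate MINTB as a problem about numbers on the nodes.

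\begin{definition}
A \emph{potential} on a graph $H$ of the parse tree is a real function $\pi$ on its nodes. Its \emph{span} is $\pi(t_H)-\pi(s_H)$, and its \emph{rise} on an edge $e=(u,v)$ is $\pi_e=\pi(v)-\pi(u)$. It is \emph{admissible} if $\pi_e\geq c_e$ for all used edges $e$ of $H$. It \emph{stretches} an edge $e$, used or not, if $\pi_e>c_e$.
\end{definition}

\begin{lemma}\label{lem:potential}
(I) If $\pi$ is admissible on $G$, then the tolls $\theta_e=\max\{0,\pi_e-c_e\}$ are opt-inducing, and the tolled edges are the stretched ones.\\
(II) If $\Theta$ is opt-inducing, then some admissible potential on $G$ stretches only tolled edges.
\end{lemma}

\begin{proof}
(I) We have $c_e+\theta_e\geq\pi_e$, with equality on used edges. Summing, every $s$--$t$ path costs at least $\pi(t)-\pi(s)$, with equality if it carries flow.

(II) Let $\pi(v)$ be the cost of a cheapest $s$--$v$ path. Then $\pi_e\leq c_e+\theta_e$ for all $e$, so only tolled edges are stretched. A used edge $e$ lies on a cheapest $s$--$t$ path, and hence $\pi_e=c_e+\theta_e\geq c_e$. \qed
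\end{proof}

It is thus enough to find an admissible potential on $G$ that stretches the fewest edges.

\subsubsection{Algorithm structure:}
For each $H$ in the parse tree and $0\leq k\leq m_H$, define
\[
D_H(k)=\{\text{spans of admissible potentials on $H$ that stretch at most $k$ edges}\}.
\]
For a single edge $e$, the definition reads
\begin{equation}\label{eq:leaf}
\begin{array}{lll}
D_e(0)=\{c_e\},\quad & D_e(1)=[c_e,\infty)\quad & \text{if $e$ is used,}\\
D_e(0)=(-\infty,c_e],\quad & D_e(1)=\reals & \text{if $e$ is unused.}
\end{array}
\end{equation}
If $H$ is composed of $H_1$ and $H_2$, we will show that
\begin{equation}\label{eq:rec}
D_H(k)=\bigcup_{i+j=k}
\begin{cases}
D_{H_1}(i)+D_{H_2}(j) & \text{(series),}\\
D_{H_1}(i)\cap D_{H_2}(j) & \text{(parallel),}
\end{cases}
\end{equation}
where $0\leq i\leq m_{H_1}$, $0\leq j\leq m_{H_2}$, and $A+B=\{a+b:a\in A,\ b\in B\}$. The algorithm has three steps.
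\begin{enumerate}
\item Compute all sets $D_H(k)$ from the leaves upward, by \eqref{eq:leaf} and \eqref{eq:rec}.
\item Find the least $k^*$ with $D_G(k^*)\neq\emptyset$, choose any $L\in D_G(k^*)$, and pass $(k^*,L)$ to the root.
\item When a composed graph $H$ receives $(k,L)$, find a term $(i,j)$ of \eqref{eq:rec} that contains $L$. Choose $L_1\in D_{H_1}(i)$ and $L_2\in D_{H_2}(j)$ with $L_1+L_2=L$ (series) or $L_1=L_2=L$ (parallel). Pass $(i,L_1)$ to $H_1$ and $(j,L_2)$ to $H_2$. When an edge $e$ receives $(k,L)$, set $\theta_e=\max\{0,L-c_e\}$.
\end{enumerate}

\subsection{Optimality and time complexity}

We verify the recurrence, and then show that each set is described by two numbers.

\begin{lemma}\label{lem:rec}
Equation \eqref{eq:rec} holds.
\end{lemma}

\begin{proof}
A potential on $H$ restricts to potentials on $H_1$ and $H_2$, whose spans add up to its span (series) or both equal it (parallel). Conversely, take potentials on $H_1$ and $H_2$, with equal spans in the parallel case. The two graphs share only the identified terminals. So after adding a constant to one potential, which changes no rise, we can glue them into a potential on $H$.

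Each edge of $H$ lies in exactly one of $H_1,H_2$. Hence a potential on $H$ is admissible if and only if both restrictions are. It stretches at most $k$ edges if and only if the restrictions stretch at most $i$ and $j$ edges for some pair $(i,j)$ in \eqref{eq:rec}. \qed
\end{proof}

By an \emph{interval} we mean a nonempty set $\{x\in\reals:\lambda\leq x\leq\mu\}$, where the left end $\lambda$ may be $-\infty$ and the right end $\mu$ may be $+\infty$.

\begin{lemma}\label{lem:interval}
For each $H$ in the parse tree, the nonempty sets $D_H(k)$ are intervals with a common left end $\lambda_H$.
\end{lemma}

\begin{proof}
For an edge, see \eqref{eq:leaf}. Otherwise, by induction, every nonempty term of \eqref{eq:rec} is an interval with left end $\lambda_{H_1}+\lambda_{H_2}$ (series) or $\max\{\lambda_{H_1},\lambda_{H_2}\}$ (parallel). This value does not depend on $i$ or $j$. The terms are therefore nested, and their union is the largest of them. \qed
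\end{proof}

\begin{theorem}\label{thm:sp}
The algorithm solves MINTB on series-parallel graphs with $m$ edges in time $\mathcal{O}(m^2)$.
\end{theorem}

\begin{proof}
By \eqref{eq:leaf}, \eqref{eq:rec} and induction, $D_H(m_H)$ contains all large enough reals, so $k^*$ exists. By Lemma~\ref{lem:potential}(II), every opt-inducing toll vector has size at least $k^*$. In Step~3, each $H$ receives a pair $(k,L)$ with $L\in D_H(k)$. Gluing from the leaves upward as in Lemma~\ref{lem:rec}, we see that the values $L$ received by the edges are the rises of an admissible potential on $G$ that stretches at most $k^*$ edges. By Lemma~\ref{lem:potential}(I), the output is opt-inducing and has size at most $k^*$. It is therefore optimal.

By Lemma~\ref{lem:interval}, we can store each set as two ends or mark it empty. Each term of \eqref{eq:rec} then takes constant time, and a union is found by keeping the largest right end. In Step~3, the series case needs a point $L_1$ of the interval $D_{H_1}(i)\cap(L-D_{H_2}(j))$, which also takes constant time. So the total work at a composed graph $H$ is
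\[
\mathcal{O}\big((m_{H_1}+1)(m_{H_2}+1)\big)=\mathcal{O}(m_{H_1}m_{H_2}).
\]
The product $m_{H_1}m_{H_2}$ counts the pairs of edges whose lowest common ancestor in the parse tree is $H$. These products sum to $\binom m2$, and the leaves take time $\mathcal{O}(m)$. \qed
\end{proof}

\section{Conclusion}

On series-parallel graphs, MINTB comes down to adding and intersecting intervals, and can be solved in quadratic time. On general graphs it is NP-hard to approximate within $1.36$, already when all edges are used and every $s$--$t$ path has three edges. We have not determined the best possible approximation ratio on general graphs, or whether the quadratic running time can be reduced.

\begin{thebibliography}{99}

\bibitem{wardrop}
J.~G. Wardrop.
Some theoretical aspects of road traffic research.
\emph{Proceedings of the Institution of Civil Engineers, Part II}, 1:325--378, 1952.

\bibitem{beckmann}
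M.~Beckmann, C.~B. McGuire, and C.~B. Winsten.
\emph{Studies in the Economics of Transportation}.
Yale University Press, 1956.

\bibitem{bergendorff}
P.~Bergendorff, D.~W. Hearn, and M.~V. Ramana.
Congestion toll pricing of traffic networks.
In \emph{Network Optimization}, pages 51--71. Springer, 1997.

\bibitem{hearn}
D.~W. Hearn and M.~V. Ramana.
Solving congestion toll pricing models.
In \emph{Equilibrium and Advanced Transportation Modelling}, pages 109--124. Kluwer, 1998.

\bibitem{bai}
L.~Bai, D.~W. Hearn, and S.~Lawphongpanich.
A heuristic method for the minimum toll booth problem.
\emph{Journal of Global Optimization}, 48:533--548, 2010.

\bibitem{harks}
T.~Harks, G.~Sch\"afer, and M.~Sieg.
Computing flow-inducing network tolls.
Technical Report 36, Technische Universit\"at Berlin, 2008.

\bibitem{bln}
S.~Basu, T.~Lianeas, and E.~Nikolova.
New complexity results and algorithms for the minimum tollbooth problem.
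arXiv:1509.07260, 2015.

\bibitem{nickerl}
J.~Nickerl.
The minimum tollbooth problem in atomic network congestion games with unsplittable flows.
arXiv:1906.09865, 2019.

\bibitem{bazgan}
C.~Bazgan, T.~Fluschnik, A.~Nichterlein, R.~Niedermeier, and M.~Stahlberg.
A more fine-grained complexity analysis of finding the most vital edges for undirected shortest paths.
arXiv:1804.09155, 2018.

\bibitem{klimm}
M.~Klimm and J.~Matuschke.
When to identify is to control: On the controllability of combinatorial optimization problems.
arXiv:2602.16311, 2026.

\bibitem{valdes}
J.~Valdes, R.~E. Tarjan, and E.~L. Lawler.
The recognition of series parallel digraphs.
\emph{SIAM Journal on Computing}, 11(2):298--313, 1982.

\bibitem{dinur}
I.~Dinur and S.~Safra.
On the hardness of approximating minimum vertex cover.
\emph{Annals of Mathematics}, 162(1):439--485, 2005.

\end{thebibliography}

\end{document}
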